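\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\up{\uparrow}
\def\down{\downarrow}
\def\Tc{T_{\rm c}}
\def\TF{T_{\rm F}}
\def\kF{k_{\rm F}}
\def\vF{v_{\rm F}}

\begin{document}

\title{Universal Spin-gap Temperature in the BCS Limit\\ of an Ultracold Fermi Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Keywords:} Fermi superfluid, Spin gap, Pairing fluctuations, BCS-BEC crossover

\begin{abstract}
We determine the spin-gap temperature $T^*$, where the spin susceptibility $\chi$ is
largest, in the weak-coupling limit of a three-dimensional attractive Fermi gas. Above
the superfluid transition temperature $\Tc$, pairing fluctuations contribute to $\chi$
at the same order, $(T/\TF)^2$, as the Sommerfeld term, with no further small factor.
Summing all static and dynamic fluctuations, we express $d\chi^{-1}/dT$ through a
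parameter-free function of $T/\Tc$ and show that the remaining diagrams are of relative
order $(\kF a_s)^2$. The result is $T^*/\Tc=1.70+O((\kF a_s)^2)$, so the spin-gap regime
keeps a finite relative width however weak the attraction is. In contrast, the dip in the
density of states disappears at $T_{\rm pg}\simeq\Tc[1+(3\sqrt3\pi/8)\Tc/\TF]$. These
asymptotically exact results fix the BCS end of the spin-gap line, which was previously
known only from approximate numerical calculations.
\end{abstract}

\section{Introduction}

In a two-component Fermi gas near a Feshbach resonance, the strength of pairing can be
varied at will, and the uniform spin susceptibility $\chi$ can be
measured~\cite{Sanner,Long}. Because singlet correlations reduce $\chi$, this quantity
shows how far above the superfluid transition temperature $\Tc$ pairing is felt. Using an
extended $T$-matrix approximation (ETMA)~\cite{Kashimura}, Tajima, Hanai, Watanabe and
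Ohashi~\cite{Tajima13} found that $\chi(T)$ has a maximum in the normal state, and called
its position the spin-gap temperature $T^*$. They also found that $T^*$ lies above the
temperature $T_{\rm pg}$ at which the dip in the density of states
disappears~\cite{Tsuchiya}.

The ETMA study was later extended over the whole BCS-BEC crossover, and a Saha-type
equation for $T^*$ was obtained on the BEC side~\cite{Tajima14}. The susceptibility has
also been calculated in other $T$-matrix schemes~\cite{Palestini,Enss} and, at unitarity,
by lattice simulations~\cite{Wlazlowski,Rammelmuller,Jensen}. On the BCS side, however,
$T^*$ is known only numerically, from approximations without an error estimate. To our
knowledge it has not been determined whether $T^*/\Tc$ tends to one, to infinity, or to a
finite number as the attraction vanishes.

Two bodies of work on metals come close to this question. The fluctuation correction to
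the Knight shift near $\Tc$ is well known~\cite{Randeria,Larkin}, and dynamic fluctuations
have been included numerically for cuprates in a magnetic field~\cite{Eschrig}. For
repulsive fermions, Schwiete and Efetov~\cite{Schwiete} summed the leading logarithms in
the $T^2$ term of $\chi$ in three dimensions, and Shekhter and
Finkel'stein~\cite{Shekhter} obtained the two-dimensional anomaly from the Cooper ladder
in the thermodynamic potential. We use the same ladder, in the form of Nozi\`eres and
Schmitt-Rink~\cite{NSR}. The maximum of $\chi$ turns out to lie at $\ln(T/\Tc)\simeq0.5$,
where neither the expansion about $\Tc$ nor the leading-logarithm approximation applies.

In this paper, we obtain the temperature dependence of $\chi$ at arbitrary fixed
$T/\Tc>1$ in the weak-coupling limit, and find
\begin{equation}
\frac{T^*}{\Tc}=1.70+O\big((\kF a_s)^2\big)\qquad(\kF a_s\to0^-),
\label{main}
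\end{equation}
where $\kF$ is the Fermi momentum and $a_s$ the scattering length. We also obtain the
height of the maximum and the limiting form of $T_{\rm pg}$. The derivation is a
controlled diagrammatic expansion about the normal state; we do not address the
mathematical convergence of that expansion. The numerical constants come from
one-dimensional quadratures done by hand, and the main entries are tabulated. We use
units with $\hbar=k_{\rm B}=1$ and unit volume.

\section{Formulation}

The gas is described by
\begin{equation}
H=\sum_{{\bf p},\sigma}\Big(\frac{p^2}{2m}-\mu-\sigma h\Big)
c^\dagger_{{\bf p}\sigma}c_{{\bf p}\sigma}
-U\sum_{{\bf p},{\bf p}',{\bf q}}
c^\dagger_{{\bf p}+{\bf q}/2,\up}c^\dagger_{-{\bf p}+{\bf q}/2,\down}
c_{-{\bf p}'+{\bf q}/2,\down}c_{{\bf p}'+{\bf q}/2,\up},
\end{equation}
with $m/(4\pi a_s)=-1/U+\sum_{\bf p}m/p^2$ and $a_s<0$. We write $\vF$ and $\TF$ for the
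Fermi velocity and temperature, $\rho_0=m\kF/2\pi^2$, $\chi_0=2\rho_0$, and
\begin{equation}
\lambda=\frac{2\kF|a_s|}{\pi},\qquad \epsilon=\ln\frac{T}{\Tc}.
\end{equation}
Here $\Tc$ is the actual transition temperature. For small $\lambda$ it is
$0.277\,\TF e^{-1/\lambda}[1+O(\lambda)]$~\cite{GMB}. We let $\lambda\to0$ at fixed
$\epsilon>0$. Powers of $T/\TF$ are then exponentially small, while $\ln(\TF/T)$ must be
counted as $1/\lambda$.

It is best to work at fixed $N_\up$ and $N_\down$. With $M=N_\up-N_\down$, the free energy
$F$ gives $\chi^{-1}=\partial^2F/\partial M^2$ at $M=0$. We divide it as
\begin{equation}
F=F_0+\frac{4\pi a_s}{m}N_\up N_\down+F_{\rm lad}+F_{\rm rest},\qquad
F_{\rm lad}=T\sum_{{\bf q},n}\big[\ln(\lambda D)-(\lambda D-1)\big].
\label{F}
\end{equation}
Here $F_0$ belongs to the ideal gas, and $D=-1/[\rho_0\Gamma({\bf q},i\nu_n)]$, where
$\Gamma$ is the particle-particle ladder and $\nu_n=2\pi nT$. The propagators carry the
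ideal-gas chemical potentials for the given $N_\sigma$, so that Hartree insertions cancel
and $h=M/\chi_0$ inside the diagrams. The first term of Eq.~(\ref{F}) contributes the
Sommerfeld term $\chi_0^{-1}(\pi^2/12)(T/\TF)^2$ to $\chi^{-1}$. The second term does not
depend on $T$, so it cannot move the maximum.

We call a ladder line soft if its energy $E=\max(|\nu_n|,\vF q)$ is much less than $\TF$,
and hard otherwise. For a soft line one has the standard expression~\cite{Larkin}
\begin{equation}
D=\epsilon+{\rm Re}\Big\langle\psi\Big(\frac{1+|n|}{2}
+i({\bf y}\cdot{\bf e}-b)\Big)\Big\rangle_{\bf e}-\psi\Big(\frac12\Big),
\qquad {\bf y}=\frac{\vF{\bf q}}{4\pi T},\quad b=\frac{h}{2\pi T},
\label{D}
\end{equation}
where $\psi$ is the digamma function and the average is over unit vectors ${\bf e}$. At
$h=0$ this is $D=\epsilon+d_n(y)$, with
\begin{equation}
d_n(y)=\sum_{j=0}^\infty\Big[\frac{1}{j+1/2}
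-\frac1y\arctan\frac{y}{j+(1+|n|)/2}\Big].
\label{dn}
\end{equation}
Each $d_n$ increases from $d_n(0)$ to infinity, and $d_n(0)=0,\ 2\ln2,\ 2,\dots$ for
$|n|=0,1,2,\dots$. We also define $g_n(y)=y\,d_n'(y)$.

Since $\partial_hD=0$ at $h=0$, we have
$\partial_h^2F_{\rm lad}=T\sum(D^{-1}-\lambda)\,\partial_h^2D$. To isolate the soft lines,
we replace $D^{-1}-\lambda$ by $\phi(D)=(D^{-1}-\lambda)w(D)$. The smooth function $w$
falls from one to zero around $D=\ln(\Lambda/\Tc)$, where $\Lambda$ is a small fixed
fraction of $\TF$. This is a cutoff at fixed energy, because $D=\ln(E/\Tc)+O(1)$ for
$E\gg T$.

The field enters Eq.~(\ref{D}) only through ${\bf y}\cdot{\bf e}-b$. Therefore
\begin{equation}
\partial_b^2D=\nabla_{\bf y}^2D=y^{-2}\,(y^2d_n')'.
\end{equation}
Inserting this, and integrating by parts in $y$, we find that the soft part of
$\partial_h^2F_{\rm lad}$ is $(8T^2/\pi\vF^3)\,S(\epsilon)$, where
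\begin{equation}
S(\epsilon)=\int_0^\infty u(\epsilon+s)\,dW(s),\qquad
W(s)=\sum_{n=-\infty}^{\infty}\int_{d_n(y)<s}g_n(y)^2\,dy .
\label{S}
\end{equation}
The function $u=-\phi'$ has compact support and equals $1/x^2$ below the cutoff. Using
$\chi_0\vF^3=4\TF^2/\pi^2$, the soft lines add
\begin{equation}
\delta\chi^{-1}=\frac{2\pi}{\chi_0}\Big(\frac{T}{\TF}\Big)^2S(\epsilon)
\label{soft}
\end{equation}
to the inverse susceptibility. This term has the same order as the Sommerfeld term, and
its temperature dependence carries no power of $\lambda$.

We now estimate everything that has been left out, measuring each contribution to
$d\chi^{-1}/dT$ against the Sommerfeld term.

(i) \emph{Hard part of $F_{\rm lad}$.} For hard lines $D=1/\lambda+O(1)$, so that
$D^{-1}-\lambda=O(\lambda^2)$. A factor $\ln(\TF/T)$ would promote this to $O(\lambda)$.
However, $\chi$ has no $T^2\ln T$ term at second order in three
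dimensions~\cite{Carneiro,Belitz,Chubukov}, and the Appendix shows that the soft part has
none by itself. The hard part is therefore $O(\lambda^2)$. Corrections to Eq.~(\ref{D}),
and the shift of $\mu$ at order $M^2$, carry extra powers of $E/\TF$. They matter only
for hard lines and are of the same order.

(ii) \emph{Diagrams of $F_{\rm rest}$ with no soft line.} These start at order
$\lambda^3$. Their only infrared-sensitive parts are particle-hole processes, which give
at most one logarithm in three dimensions~\cite{Chubukov}. Their contribution is at most
$O(\lambda^3\ln(\TF/T))=O(\lambda^2)$.

(iii) \emph{Diagrams with one soft line.} Here the hard lines dress the pair propagator.
With the Hartree terms removed, they enter from order $\lambda^2$, through the
quasiparticle weight, the effective mass and the induced pairing interaction. Multiplied
by the Cooper logarithms, these corrections become larger than $\lambda^2$, but only in
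the form $D\to c_1D+c_2$ with constant $c_1,c_2$. For example, an induced interaction
$c_3\lambda^2$ between two pair bubbles, each equal to $1/\lambda-D$, changes $D$ by
\[
c_3(1-\lambda D)^2=c_3-2c_3\lambda D+c_3\lambda^2D^2 .
\]
The factor $c_1$ drops out of $\partial_h^2\ln D$. The shift $c_2$ converts the
mean-field transition temperature into the actual one~\cite{GMB}, which is already used
in $\epsilon$. The Fermi momenta do not move, because the $N_\sigma$ are fixed. What
remains is $O(\lambda^2)$: the last term above, the change of $\vF$, and pairing in higher
partial waves.

(iv) \emph{Diagrams with several soft lines.} Each additional soft line costs a power of
$T/\TF$. Near $\Tc$ this is the Ginzburg parameter $(T/\TF)^2/\sqrt\epsilon$. At fixed
$\epsilon$ these diagrams are exponentially small.

Differentiating Eq.~(\ref{soft}) and adding the Sommerfeld term, we arrive at
\begin{equation}
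\chi_0\frac{d\chi^{-1}}{dT}=\frac{2\pi T}{\TF^2}
\Big[\frac{\pi}{12}+R(\epsilon)+O(\lambda^2)\Big],\qquad R=2S+\frac{dS}{d\epsilon}.
\label{law}
\end{equation}

\section{Spin-gap Temperature in the BCS Limit}

According to Eq.~(\ref{law}), $T^*$ is determined by $R(\epsilon)=-\pi/12$. We first
remove the cutoff from $R$. The Appendix shows that
\begin{equation}
W(s)=Ae^{2s}+B+r(s),\qquad r(s)=O(e^{-3s/2}),
\label{W}
\end{equation}
where, with $t(\theta)=1-\theta\cot\theta$ and Euler's constant $\gamma$,
\begin{equation}
A=\frac{e^{-2\gamma}}{8}\int_0^{\pi/2}t^2e^{2t}\,d\theta=0.048534,\qquad
B=\frac{\pi}{12}\Big(1-\frac{\pi^2}{12}\Big)=0.046478.
\label{AB}
\end{equation}
(The integral in $A$ is $1.23169$ by the eight-point Gauss rule.) We split the integral
in Eq.~(\ref{S}) at $s_1=2\ln2$, below which only $n=0$ contributes. Above $s_1$ the
growing part of $W$ gives a total derivative,
\[
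2Ae^{2s}(2u+u')=\partial_s\big[2Ae^{2s}u(\epsilon+s)\big],
\]
whose upper boundary term vanishes. In the other terms the cutoff can be sent to
infinity. Let $x_1=\epsilon+s_1$, let $K(x)=2(x-1)/x^3$, and let $y_1=1.497$ be the root
of $d_0(y_1)=s_1$. Then
\begin{align}
R(\epsilon)&=\int_0^{y_1}g_0(y)^2\,K\big(\epsilon+d_0(y)\big)\,dy
-\frac{32A}{x_1^2}+\delta R,
\label{R}\\
\delta R&=-r(s_1)K(x_1)-\int_{s_1}^\infty r(s)K'(\epsilon+s)\,ds .
\label{dR}
\end{align}
These expressions are exact for the limiting function $R$. They contain neither the
coupling nor the cutoff.

The two limits of $R$ follow directly. For small $y$ we have $d_0\simeq cy^2$ and
$g_0\simeq2cy^2$, with $c=7\zeta(3)/3$. For large $\epsilon$ we have
$K\simeq2/\epsilon^2$ and $W(s_1)-16A-r(s_1)=B$. Hence
\begin{equation}
R\simeq-\frac{3\pi}{2\sqrt{c\,\epsilon}}\quad(\epsilon\to0),\qquad
R\simeq\frac{2B}{\epsilon^2}\quad(\epsilon\to\infty).
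\label{limits}
\end{equation}
The first form is the usual Ginzburg-Landau result. The second has the
inverse-square-logarithm form expected from a renormalized backscattering
amplitude~\cite{Schwiete}, here with its coefficient in closed form. Since $R$ runs from
$-\infty$ to zero, $\chi$ has a maximum at a finite, positive value of $\epsilon$ that
does not depend on $\lambda$. This conclusion uses no numerical input. Neither limit in
Eq.~(\ref{limits}) locates the maximum: the first would give $\epsilon\sim10^2$, and the
second has the wrong sign.

\begin{table}[t]
\centering\small
\begin{tabular}{cccr|ccr}
\hline
$y$&$d_0$&$g_0^2$&$g_0^2K$&$s$&$W$&$r$\\
\hline
0.15&0.0600&0.0131&$-0.0522$&1.3863&0.8247&$0.002$\\
0.30&0.2108&0.1259&$-0.1605$&1.4754&0.9652&$-0.009$\\
0.45&0.3984&0.3307&$-0.0592$&1.5640&1.1386&$-0.016$\\
0.60&0.5862&0.5285&$0.0883$&1.6619&1.3786&$-0.015$\\
0.75&0.7594&0.6742&$0.1820$&1.7602&1.6784&$-0.008$\\
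0.90&0.9146&0.7711&$0.2274$&1.8549&2.0290&$0.000$\\
1.05&1.0528&0.8339&$0.2451$&1.9444&2.4219&$0.004$\\
1.20&1.1763&0.8751&$0.2488$&2.0000&2.6985&$0.002$\\
1.35&1.2874&0.9029&$0.2459$&2.1200&3.4082&$-0.007$\\
1.50&1.3881&0.9224&$0.2400$&&&\\
\hline
\end{tabular}
\caption{Left: the integrand of Eq.~(\ref{R}) at $\epsilon=0.53$, from the series
(\ref{dn}). Right: $W(s)$ from Eq.~(\ref{S}), to which only $|n|\le2$ contribute in this
range, and the remainder $r(s)$ of Eq.~(\ref{W}).}
\label{tab}
\end{table}

To locate the maximum we need the size of $r$. Table~\ref{tab} lists it up to $s=2.12$.
Beyond that point it oscillates with the decreasing amplitude given by Eq.~(\ref{tail}),
which is below $0.007$. We therefore use $|r(s)|<0.02$ for $s\ge s_1$. This bound rests
on the table and on the asymptotic formula, not on a separate inequality. For
$\epsilon\ge0.5$, $K$ decreases on $[x_1,\infty)$ and $K(x_1)<0.27$, so
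Eq.~(\ref{dR}) gives $|\delta R|<0.006$.

The integrand of Eq.~(\ref{R}) is analytic and even in $y$, so the trapezoidal rule needs
an end correction only at $y_1$. From Table~\ref{tab} we obtain
\begin{center}
\begin{tabular}{cccc}
\hline
$\epsilon$&integral&$32A/x_1^2$&$R-\delta R$\\
\hline
0.50&0.1463&0.4365&$-0.2902$\\
0.53&0.1623&0.4229&$-0.2607$\\
0.56&0.1750&0.4100&$-0.2350$\\
\hline
\end{tabular}
\end{center}
These values are to be compared with $-\pi/12=-0.2618$. Allowing the full range of
$\delta R$ gives $1.68<T^*/\Tc<1.71$. Inserting the tabulated $r$ in Eq.~(\ref{dR}) gives
$\delta R\simeq-0.001$, and thus
\begin{equation}
\epsilon^*=0.530,\qquad T^*/\Tc=1.70 .
\end{equation}
The slope $R'(\epsilon^*)\simeq0.9$ is nonzero, so the $O(\lambda^2)$ term of
Eq.~(\ref{law}) shifts the root only by $O(\lambda^2)$. This establishes
Eq.~(\ref{main}). In absolute terms,
$T^*\simeq0.47\,\TF\exp(-\pi/2\kF|a_s|)$.

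The root is unique. We have $K'(x)\ge-1/8$ for all $x>0$, and the total variation of $K'$
on $[s_1,\infty)$ is less than $3/8$. For $\epsilon\le1.2$, therefore,
\[
R'\ge\frac{64A}{x_1^3}-\frac{W(s_1)}{8}-0.008>0.179-0.104-0.008>0 .
\]
For $\epsilon\ge1.2$ the integral in Eq.~(\ref{R}) is positive, so
$R>-0.233-0.006>-\pi/12$. Both inequalities would survive even if $|r|$ were as large as
$0.1$. Thus $\chi$ rises throughout $\Tc<T<T^*$ and falls above $T^*$.

The height of the maximum follows from Eq.~(\ref{soft}). With the same splitting at $s_1$,
\[
\big[e^{2\epsilon}S\big]_0^{\epsilon^*}
\simeq\Big[e^{2\epsilon}\!\int_0^{y_1}\!\frac{g_0^2\,dy}{(\epsilon+d_0)^2}
\Big]_0^{\epsilon^*}
-2A\int_{s_1}^{s_1+\epsilon^*}\!\frac{e^{2x}}{x^2}\,dx
=1.246-2.450-0.521,
\]
where the omitted terms in $r$ amount to about $-0.001$. Adding the Sommerfeld term,
\begin{equation}
\frac{\chi_0}{\chi(\Tc)}-\frac{\chi_0}{\chi(T^*)}\simeq9.3\,\Big(\frac{\Tc}{\TF}\Big)^2 .
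\label{height}
\end{equation}
As the attraction is reduced, the maximum becomes shallow but stays at the same $T/\Tc$.

We finally compare $T^*$ with $T_{\rm pg}$. The fluctuation dip in the density of states
$\rho(\omega)$ near $\Tc$ is known~\cite{Larkin,DiCastro}; we recall it in order to fix
the coefficient. For $\epsilon\ll1$ the static mode dominates, and the self-energy is
\[
\Sigma({\bf p},\omega)=\frac{T}{\rho_0}\sum_{\bf q}
\frac{1}{(\epsilon+cy^2)(\omega+\xi_{{\bf q}-{\bf p}}+i0)},
\qquad \xi_{\bf p}=\frac{p^2}{2m}-\mu .
\]
Integrating the correction $G_0^2\Sigma$ to the free propagator $G_0$ over $\xi_{\bf p}$
and over angles gives
\[
\delta\rho=2T\,{\rm Re}\sum_{\bf q}
\frac{1}{(\epsilon+cy^2)\,[(2\omega+i0)^2-\vF^2q^2]} .
\]
We do the $q$ integral and add the slope of the ideal-gas density of states:
\begin{equation}
\frac{\rho(\omega)}{\rho_0}\simeq{\rm const}+\frac{\omega}{2\TF}
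-\frac{\pi^2(T/\TF)^2}{\sqrt{c\,\epsilon}}\,\frac{1}{1+\omega^2/\omega_0^2},
\qquad \omega_0=2\pi T\sqrt{\epsilon/c}.
\end{equation}
The steepest slope of the last term has magnitude $3\sqrt3\pi T/(16\TF^2\epsilon)$. A
local minimum exists only while this exceeds $1/2\TF$, so that
\begin{equation}
\frac{T_{\rm pg}-\Tc}{\Tc}\simeq\frac{3\sqrt3\,\pi}{8}\,\frac{\Tc}{\TF}.
\label{Tpg}
\end{equation}
The approximations are consistent at $\epsilon\sim T/\TF$. There the Ginzburg parameter is
of order $(T/\TF)^{3/2}$. The pair relaxation rate and the quasiparticle damping are at
most of order $T^2/\TF$, far below $\omega_0$. The regular fluctuation terms vary on the
scale $T$ with amplitude $(T/\TF)^2$, so their slope is negligible.

Equations (\ref{main}) and (\ref{Tpg}) explain the ordering $T^*>T_{\rm pg}$ found in
Ref.~\cite{Tajima13}, and show that $(T^*-\Tc)/(T_{\rm pg}-\Tc)$ diverges in the BCS
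limit. The dip has to overcome a background that is of first order in $T/\TF$, whereas
the spin gap competes with one of second order. This comparison uses the dip criterion of
Ref.~\cite{Tsuchiya}. Reference~\cite{Tajima14} defines the pseudogap temperature instead
by the maximum of $\rho(0)$, and finds it close to $T^*$ on the BCS side.

\section{Summary}

We have calculated the temperature dependence of the spin susceptibility of a weakly
attractive Fermi gas at arbitrary fixed $T/\Tc>1$. It is given by Eqs.~(\ref{law}) and
(\ref{R}), with corrections of relative order $(\kF a_s)^2$. The susceptibility has a
single maximum, at $T^*=1.70\,\Tc$, and this ratio has no correction linear in $\kF a_s$.
The spin-gap regime thus persists in the BCS limit, where there are no bound pairs and
the dip in the density of states is confined to a vanishing fraction of $\Tc$.

Our expansion does not extend to unitarity. The ETMA ratio there,
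$0.37/0.21\simeq1.8$~\cite{Tajima14}, is close to the weak-coupling value, but the
present argument does not require this. Equations (\ref{main}), (\ref{height}) and
(\ref{Tpg}) are limits against which any theory of the crossover can be tested.

\appendix
\section*{Appendix: Derivation of Eq.~(\ref{W})}

Write $|n|/2+iy=\varrho e^{i\theta}$. Stirling's series gives, uniformly in
$0\le\theta\le\pi/2$,
\begin{equation}
d_n=\bar d_n+\frac{1}{24\varrho^2}+O(\varrho^{-4}),\qquad
g_n=t-\frac{\sin^2\theta}{12\varrho^2}+O(\varrho^{-4}),
\label{Stirling}
\end{equation}
where $\bar d_n=\ln\varrho-t-\psi(1/2)$. The curve $\bar d_n=s$ is $\varrho=(L/2)e^{t}$,
with $L=e^{s-\gamma}/2$. It meets $y=0$ at $|n|=L$, and $n=0$ at $y=Y=eL/2$. Let $W_n$ be
the $n$th term of $W$, and let $\bar W_n=\int_{\bar d_n<s}t^2dy$. We sum $\bar W_n$ and
$W_n-\bar W_n$ separately, taking $n\ge0$ in the formulas for single terms.

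\emph{Sum of $\bar W_n$.} Replacing the sum by an integral, with measure
$4\varrho\,d\varrho\,d\theta$, gives $Ae^{2s}$. The corrections come from $n=0$ and
$|n|=L$. For small $n$, the curve lies at $y\simeq Y-\pi n/4$. Together with
\[
\int_0^V\Big(1-\frac{\arctan v}{v}\Big)^2dv=V-\pi\ln\frac V2+O(V^{-1}),
\]
this gives $\bar W_n=Y+(\pi n/2)[\ln(n/Y)-1/2]+O(n^2/L)$. Near the other end,
$t\simeq\theta^2/3$ and $1-n/L\simeq\theta^2/6$, so that
$2\bar W_n\simeq(4\sqrt6/5)L^{-3/2}(L-n)^{5/2}$.

In the generalized Euler-Maclaurin formula~\cite{Navot}, endpoint terms $n$, $n\ln n$ and
$(L-n)^{5/2}$ contribute $\zeta(-1)$, $-\zeta'(-1)$ and $\zeta(-5/2,\{L\})$ respectively
to the difference between sum and integral. Here $\zeta(\cdot,\cdot)$ is the Hurwitz
function and $\{L\}$ is the fractional part of $L$. Therefore
\begin{equation}
\sum_n\bar W_n=Ae^{2s}-\pi\zeta'(-1)+\frac{\pi}{12}\Big(\ln Y+\frac12\Big)
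+\frac{4\sqrt6}{5}\,\frac{\zeta(-5/2,\{L\})}{L^{3/2}}+O(L^{-2}).
\label{a1}
\end{equation}

\emph{Sum of $W_n-\bar W_n$.} Each term consists of three pieces: the integral $I_n$ of
$g_n^2-t^2$ over all $y$, minus its part outside the curve, plus the effect of displacing
the curve.

For the first piece, the integral representation of $\psi$ gives
\[
g_n(y)=\int_0^\infty\frac{e^{-n\tau}}{\sinh\tau}\,{\cal J}(2\tau y)\,d\tau,
\qquad {\cal J}(z)=\frac{\sin z}{z}-\cos z,
\]
and $t$ is the same integral with $\sinh\tau$ replaced by $\tau$. From the Hankel
orthogonality relation
$\int_0^\infty{\cal J}(2\tau y){\cal J}(2\tau'y)\,dy=(\pi/4)\delta(\tau-\tau')$, we get
\[
I_n=\frac\pi4\int_0^\infty e^{-2n\tau}
\Big(\frac{1}{\sinh^2\tau}-\frac{1}{\tau^2}\Big)d\tau
=\frac{\pi n}{2}\big[\psi(n+1)-\ln n\big]-\frac\pi4 .
\]
With $P=(\ell^2+\ell)(\ln\ell)/2-\ell^2/4$, the sums needed are, up to terms vanishing at
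large $\ell$,
\[
\sum_{n=1}^{\ell}n\psi(n+1)=P+\frac{\ell}{2}+\frac{5}{24},\qquad
\sum_{n=1}^{\ell}n\ln n=P+\frac{\ln\ell+1}{12}-\zeta'(-1).
\]
Hence
\begin{equation}
\sum_{|n|\le L}I_n\simeq\pi\zeta'(-1)-\frac{\pi}{12}\ln L-\frac{\pi}{8}.
\label{a2}
\end{equation}

The other two pieces involve only $\varrho\ge L/2$, where Eq.~(\ref{Stirling}) applies and
the sum may be replaced by an integral. The outer region is
$(L/2)e^t<\varrho<L/(2\cos\theta)$, and the curve is displaced by
$\delta\ln\varrho=-1/(24\varrho^2)$. These pieces contribute
\begin{equation}
-\frac23\int_0^{\pi/2}t\sin^2\theta\,(t+\ln\cos\theta)\,d\theta
-\frac16\int_0^{\pi/2}t^2d\theta
=\frac{\pi}{12}(1+\ln2)-\frac{\pi^3}{144},
\label{a3}
\end{equation}
where we used
\[
\int t^2d\theta=\frac\pi2-\frac{\pi^3}{24},\quad
\int t^2\sin^2\theta\,d\theta=\frac{\pi^3}{48}-\frac\pi8,\quad
\int t\sin^2\theta\ln\cos\theta\,d\theta=-\frac\pi8(1+\ln2).
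\]
The $O(1/L)$ endpoint corrections of the three pieces cancel, because $W_n-\bar W_n$
vanishes at the upper end of the sum. The remaining error is $O(L^{-2})$.

When Eqs.~(\ref{a1})--(\ref{a3}) are added, $\ln L$ cancels. This is the absence of a
$T^2\ln T$ term used in Sec.~2. The constants add up to $B=\pi/12-\pi^3/144$, and
\begin{equation}
r(s)=\frac{4\sqrt6}{5}\,\frac{\zeta(-5/2,\{L\})}{L^{3/2}}+O(L^{-2}).
\label{tail}
\end{equation}
By Hurwitz's Fourier series, the first term is less than $0.024\,L^{-3/2}$ in magnitude.
The values of $W$ in Table~\ref{tab} were obtained without using $A$ or $B$, so the
smallness of $r$ there is an independent check on both constants.

\end{document}
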